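\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathds{1}}
\newcommand{\co}{\mathds{C}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\qv}{\mathrm{V}_{\mathrm{qu}}}
\newcommand{\cv}{\mathrm{V}_{\mathrm{cl}}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{Optimal bounds on the non-classicality of the heat produced by imperfect quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a quantum measurement is treated as a physical process, heat is produced at the stage where the pointer of the apparatus acquires a definite value. The quantum contribution to the variance of this heat is known to vanish if the pointer is objectified by a repeatable instrument and commutes with the Hamiltonian. How much of this classicality survives in an imperfect apparatus? We drop both assumptions, and suppose only that the outcome can be read with error probability at most $\eps$ during some fixed time interval. We bound the quantum contribution for every metric adjusted skew information, independently of the dimension and of the number of outcomes, and identify the worst case as $\eps\to0$ for the standard measures. In units of the squared spectral half-width of the Hamiltonian, it is of exact order $\eps^{\min\{\alpha,1-\alpha\}}$ for the Wigner-Yanase-Dyson skew information, asymptotic to $[(10\sqrt5-18)\eps]^{1/2}$ for the Wigner-Yanase skew information, and asymptotic to $(4/\pi^2)\,\eps\,[\ln\ln(1/\eps)]^2$ for the measure given by the quantum Fisher information. No metric adjusted skew information admits a dimension-independent bound that is linear in $\eps$.
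\end{abstract}

\maketitle

\section{Introduction}

Measuring a quantum system changes its energy, and the division of this change into work and heat is a long-standing question of quantum thermodynamics \cite{Elouard2017,Strasberg2019,Latune2025}. One answer starts from a measurement scheme \cite{Ozawa1984}, in which the system interacts unitarily with an apparatus whose pointer is then objectified, i.e., made to take a definite value. The energy supplied in the first step is work, and that supplied in the second is heat \cite{Strasberg2019}. This heat depends on the outcome, and so it fluctuates.

Mohammady \cite{Mohammady2021} showed that the fluctuations are classical in the following sense. The Wigner-Yanase-Dyson skew information \cite{Wigner1963,Lieb1973,Luo2005} splits the variance of the heat into a classical and a quantum contribution. The quantum contribution, $\Delta\qv$, is zero provided that objectification is implemented by a repeatable instrument, and that the pointer observable commutes with the Hamiltonian. The second requirement is the Yanase condition \cite{Yanase1961}. Together, the two describe a record that is written without error and lasts forever.

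Later work has made the first requirement difficult to maintain. Ideal projective measurements were already known to need infinite resources \cite{Guryanova2020}. Mohammady and Miyadera then showed that in finite dimensions the third law of thermodynamics excludes repeatable measurements altogether \cite{Mohammady2023}, and further restrictions arise if the measurement is adiabatically enclosed \cite{Mohammady2025}. The second requirement is also strong, since in practice a record need only last until it is read. The Yanase condition has been weakened in the context of the Wigner-Araki-Yanase theorem \cite{MML2023}, but we know of no estimate of $\Delta\qv$ for an apparatus that fails either requirement.

Mathematically, $\Delta\qv$ is the gap in the convexity inequality for the skew information. Conditions for this gap to vanish were obtained for the Wigner-Yanase-Dyson family by Jen\v{c}ov\'a and Ruskai \cite{Jencova2010}. The closest quantitative result that we know of is the continuity relation of Augusiak et al \cite{Augusiak2016}, which bounds the difference in quantum Fisher information between two states of fidelity $F$ by a multiple of $\sqrt{1-F^2}$. An error of probability $\eps$ generally makes $1-F$ of order $\eps$, and so this relation only gives estimates of order $\sqrt\eps$.

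In this paper we remove both requirements, and find the optimal dependence of $\Delta\qv$ on the probability $\eps$ of misreading the record. We allow arbitrary instruments, unsharp pointers, separable Hilbert spaces, and all of Hansen's metric adjusted skew informations \cite{Hansen2008}. For the Wigner-Yanase-Dyson family we find the exact power of $\eps$, and for the Wigner-Yanase case also the exact prefactor. For the quantum Fisher information we show that the true order is $\eps[\ln\ln(1/\eps)]^2$, again with the exact prefactor. We then show that, to leading order, a record that stays readable for any fixed time obeys the same bounds as one protected by the Yanase condition. The classicality theorem of Ref.~\cite{Mohammady2021} is contained in the case $\eps=0$.

The plan is the following. Sec.~\ref{sec:prelim} fixes the framework. In Sec.~\ref{sec:rep} we give up repeatability, and in Sec.~\ref{sec:yanase} also the Yanase condition. Sec.~\ref{sec:case} constructs the records that attain our bounds. The longer calculations are in the appendices.

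\section{Measurement, heat, and skew information}\label{sec:prelim}

\subsection{Basic concepts}

Hilbert spaces are separable, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_p$ is the Schatten norm. We shall use H\"older's inequality for Schatten norms, and two further standard facts about positive matrices and exponents $0<\beta\leqslant1$ \cite{Bhatia1997}. The L\"owner-Heinz inequality states that $A\leqslant B$ implies $A^\beta\leqslant B^\beta$. The operator Jensen inequality states that $PA^\beta P\leqslant(PAP)^\beta$ for any projection $P$. We write $P^\perp:=\one-P$. An \emph{ensemble} is a countable family $\{\tau_x\}$ of positive operators whose sum $\sbar:=\sum_x\tau_x$ has unit trace.

\subsection{Measurement schemes and objectification heat}

We adopt the setting of Refs.~\cite{Strasberg2019,Mohammady2021}. A system in the state $\rho$ is coupled by a unitary $U$ to an apparatus in the state $\xi$. The pointer observable is a discrete positive operator valued measure (POVM) $\Z=\{\Z_x\}$ on the apparatus, and we identify $\Z_x$ with $\one\otimes\Z_x$. It is implemented by an instrument $\jj$, that is, by completely positive maps with $\tr[\jj_x(\cdot)]=\tr[\Z_x\,\cdot\,]$. The process leaves system-plus-apparatus in the ensemble
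\begin{align*}
\tau_x\equiv p_x\sigma_x:=(\mathrm{id}\otimes\jj_x)\big(U(\rho\otimes\xi)U^\dagger\big),\qquad p_x:=\tr[\tau_x].
\end{align*}
The Hamiltonian $H=H_{\mathcal S}\otimes\one+\one\otimes H_{\mathcal A}$ is bounded, as in Ref.~\cite{Mohammady2021}. We fix $h>0$ with $\|H\|\leqslant h$. The heat and the uncertainties below do not depend on the zero of energy, and so $h$ may be taken to be half the width of the spectrum of $H$.

The heat associated with an outcome of non-zero probability is $\qq(x):=\tr[H(\sigma_x-U(\rho\otimes\xi)U^\dagger)]$. With $\mathrm V(H,\varrho)$ denoting the variance of $H$ in $\varrho$, the law of total variance gives
\begin{align}\label{eq:var}
\mathrm{Var}(\qq)=\mathrm V(H,\sbar)-\sum_xp_x\mathrm V(H,\sigma_x).
\end{align}

\subsection{Quantum and classical uncertainty}

Let $\varrho$ be positive and trace class, with eigenvalues $\lambda_i$, and let $H_{ij}$ be the matrix elements of $H$ in an eigenbasis of $\varrho$. For $0<s<1$, and for a probability measure $\mu$ on $(0,1)$, we set
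\begin{align}\label{eq:C}
C_s(H,\varrho):=\sum_{i,j}\frac{\lambda_i\lambda_j\,|H_{ij}|^2}{(1-s)\lambda_i+s\lambda_j},\qquad C(H,\varrho):=\int C_s(H,\varrho)\,d\mu(s),
\end{align}
where terms with $\lambda_i\lambda_j=0$ are zero. The quantum and classical uncertainties of energy in a state $\varrho$ are
\begin{align*}
\qv(H,\varrho):=\tr[H^2\varrho]-C(H,\varrho),\qquad\cv(H,\varrho):=C(H,\varrho)-\tr[H\varrho]^2 .
\end{align*}
Every metric adjusted skew information equals $\qv$ for some $\mu$. Indeed, it can be written as $\tr[H^2\varrho]-\sum_{i,j}m(\lambda_i,\lambda_j)|H_{ij}|^2$ for an operator mean $m$ with $m(1,0)=m(0,1)=0$ \cite{Gibilisco2009}, and every such mean is a mixture of the weighted harmonic means in \eq{eq:C} \cite{Kubo1980}. Two choices are of special interest. The measure $d\mu=\pi^{-1}\sin(\pi\alpha)s^{\alpha-1}(1-s)^{-\alpha}ds$ gives $C=\tr[H\varrho^\alpha H\varrho^{1-\alpha}]$, and hence the Wigner-Yanase-Dyson skew information. By symmetry we take $0<\alpha\leqslant1/2$, with $\alpha=1/2$ the Wigner-Yanase case. The point mass at $s=1/2$ gives $\qv=F_Q/4$, where $F_Q$ is the quantum Fisher information.

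Inserting $\mathrm V=\qv+\cv$ in \eq{eq:var} yields $\mathrm{Var}(\qq)=\Delta\cv-\Delta\qv$, where $\Delta\cv:=\cv(H,\sbar)-\sum_xp_x\cv(H,\sigma_x)$, and
\begin{align}\label{eq:gap}
\Delta\qv:=\sum_xp_x\qv(H,\sigma_x)-\qv(H,\sbar)=C(H,\sbar)-\sum_xC(H,\tau_x).
\end{align}
This is the quantum contribution to the uncertainty of heat introduced in Ref.~\cite{Mohammady2021}. It makes sense for any ensemble and any bounded self-adjoint operator, and we write $\Delta\qv(H)$ when the operator must be displayed. We shall use three elementary properties, which are verified in Appendix~\ref{app:var}.
\begin{itemize}
\item[(a)] $C$ is homogeneous, concave, and trace-norm continuous in $\varrho$, and $0\leqslant C(H,\varrho)\leqslant\tr[H^2\varrho]$.
\item[(b)] $C$ is additive over direct sums, and $C(K,W\varrho W^\dagger)=C(W^\dagger KW,\varrho)$ for every isometry $W$.
\item[(c)] For a fixed ensemble, $H\mapsto\sqrt{\Delta\qv(H)}$ is a seminorm, and $\Delta\qv(H)\leqslant\tr[H^2\sbar]$.
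\end{itemize}

\subsection{Error of the record}

An observer who reads the pointer at a time $t$ after objectification finds a value other than the actual outcome with probability
\begin{align*}
\eps(t):=\sum_x\tr[(\one-\Z_x(t))\tau_x],\qquad\Z_x(t):=e^{\im Ht}\Z_xe^{-\im Ht}.
\end{align*}
If $\jj$ is repeatable, then $\eps(0)=0$. If the Yanase condition $[\Z_x,H]=0$ holds for all $x$, then $\eps(t)$ is constant.

\section{Uncertainty of the heat without repeatability}\label{sec:rep}

We first retain the Yanase condition, but allow $\jj$ to be arbitrary. By a \emph{commuting model} we mean an ensemble $\{\tau_x\}$, projections $\{P_x\}$ that sum to the identity, and a self-adjoint operator of norm at most one that commutes with every $P_x$. Its error is $\sum_x\tr[P_x^\perp\tau_x]$. We call it finite if the dimension and the number of outcomes are finite, and we define
\begin{align*}
\Omega(\eps):=\sup\{\Delta\qv:\text{finite commuting models with error at most }\eps\}.
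\end{align*}
The function $\Omega$ is non-decreasing, with values in $[0,1]$. It is also concave, because a weighted direct sum of two models averages both their errors and their values of $\Delta\qv$. In Appendix~\ref{app:reduction} we show that $\Omega$ bounds infinite commuting models as well, and that every measurement scheme which obeys the Yanase condition and has $\eps(0)\leqslant\eps$ satisfies
\begin{align}\label{eq:yanase-bound}
\Delta\qv\leqslant h^2\,\Omega(\eps).
\end{align}
We also show there that every finite commuting model is produced by a measurement scheme. Thus $h^2\Omega(\eps)$ is exactly the worst case over such schemes.

Our main result is the following description of $\Omega$, in which $0\leqslant\eps\leqslant1$.

(i) For the Wigner-Yanase-Dyson skew information with $0<\alpha\leqslant1/2$,
\begin{align}\label{eq:WYD}
\eps^\alpha(1-\eps)^{1-\alpha}+\eps^{1-\alpha}(1-\eps)^\alpha\leqslant\Omega(\eps)\leqslant(2\eps)^\alpha+(2\eps)^{1-\alpha}+2\eps^{\alpha+1/2}.
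\end{align}

(ii) For the Wigner-Yanase skew information and $\eps\leqslant1/2$,
\begin{align}\label{eq:WY}
c_*\sqrt{\eps(1-2\eps)}\leqslant\Omega(\eps)\leqslant c_*\sqrt\eps+2\eps,\qquad c_*:=\sqrt{10\sqrt5-18}.
\end{align}

(iii) For every $\mu$,
\begin{align}\label{eq:general}
\Omega(\eps)\leqslant\int\min\Big\{1,\frac{\Xi(\eps)}{s(1-s)}\Big\}d\mu(s),\qquad
\Xi(\eps):=\frac{3\eps}4+\inf_{0<\theta\leqslant1/4}\frac{\eps^{1-2\theta}\ln^2(4/\theta)}{\pi^2(1-2\theta)} .
\end{align}
In particular, $\Omega(\eps)\to\Omega(0)=0$ as $\eps\to0$. Moreover,
\begin{align}\label{eq:loglog}
\lim_{\eps\to0}\frac{\Omega(\eps)}{\eps\,[\ln\ln(1/\eps)]^2}=\frac{\Lambda}{\pi^2},\qquad\Lambda:=\int\frac{d\mu(s)}{s(1-s)}\in[4,\infty].
\end{align}
The smallest value, $\Lambda=4$, belongs to the quantum Fisher information alone.

We derive the upper bounds here, and the lower bounds in Sec.~\ref{sec:case}. Consider a finite commuting model with operator $H$, which we omit from the argument of $C$. The upper bounds increase with $\eps$, so we may suppose that the error equals $\eps$. The operator $\sum_xP_x\sbar P_x$ is the average of $u\sbar u^\dagger$ over the unitaries $u=\sum_x\pm P_x$, all of which commute with $H$. Properties (a) and (b) therefore give $C(\sbar)\leqslant\sum_xC(P_x\sbar P_x)$. Now take one copy of the Hilbert space for each outcome, let $H$ act on every copy, and put
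\begin{align*}
\tau:=\bigoplus_x\tau_x,\qquad P:=\bigoplus_xP_x,\qquad\varrho:=\bigoplus_xP_x\sbar P_x .
\end{align*}
Then $\tau$ and $\varrho$ are states, $[P,H]=0$, and
\begin{align}\label{eq:reduction}
\Delta\qv\leqslant C(\varrho)-C(\tau),\qquad\varrho=P\tau P+\eta,\qquad\eta\geqslant0,\qquad\tr[\eta]=\tr[P^\perp\tau]=\eps .
\end{align}
The error thus has two effects. The part of $\tau_x$ that lies outside its own pointer sector is cut away, and the sector receives an admixture $\eta$ from the other outcomes.

\subsection{Wigner-Yanase-Dyson skew information}

For $0<\beta<1$, let $a_\beta:=P\tau^\beta P$ and $X_\beta:=\varrho^\beta-a_\beta$. The Jensen and L\"owner-Heinz inequalities give $a_\beta\leqslant(P\tau P)^\beta\leqslant\varrho^\beta$, so that $0\leqslant X_\beta\leqslant\varrho^\beta$.

We expand $C(\tau)=\tr[H\tau^\alpha H\tau^{1-\alpha}]$ in blocks with respect to $P$ and $P^\perp$. The term containing only $P^\perp$ is non-negative. Each of the two cross terms has modulus at most
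\begin{align*}
\|\tau^\alpha P^\perp\|_{1/\alpha}\,\|\tau^{1-\alpha}P^\perp\|_{1/(1-\alpha)}\leqslant\eps^\alpha\,\eps^{1/2}.
\end{align*}
Here, the first factor is bounded using $P^\perp\tau^{2\alpha}P^\perp\leqslant(P^\perp\tau P^\perp)^{2\alpha}$, and the second by applying H\"older's inequality to $\tau^{1/2-\alpha}\cdot\tau^{1/2}P^\perp$. Hence $C(\tau)\geqslant\tr[Ha_\alpha Ha_{1-\alpha}]-2\eps^{\alpha+1/2}$, and \eq{eq:reduction} gives
\begin{align}\label{eq:WYD-step}
\Delta\qv&\leqslant\tr[HX_\alpha H\varrho^{1-\alpha}]+\tr[Ha_\alpha HX_{1-\alpha}]+2\eps^{\alpha+1/2}\nonumber\\
&\leqslant\|X_\alpha\|_{1/\alpha}+\|X_{1-\alpha}\|_{1/(1-\alpha)}+2\eps^{\alpha+1/2}.
\end{align}

To bound the norms, note that $0\leqslant X\leqslant Y$ implies $\tr[X^p]\leqslant\tr[Y^{p-1}X]$ for all $p>1$. For $p\leqslant2$ this follows from the L\"owner-Heinz inequality. For $p\geqslant2$, it follows because each unit eigenvector $v$ of $X$ satisfies $\langle v|Y^{p-1}|v\rangle\geqslant\langle v|Y|v\rangle^{p-1}\geqslant\langle v|X|v\rangle^{p-1}$. Taking $p=1/\beta$, we obtain
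\begin{align}\label{eq:X}
\tr[X_\beta^{1/\beta}]\leqslant1-\tr[\varrho^{1-\beta}a_\beta]\leqslant1-\tr[a_{1-\beta}a_\beta]\leqslant1-(1-\eps)^2\leqslant2\eps .
\end{align}
In the third step we have used that, in an eigenbasis of $\tau$,
\begin{align*}
\tr[a_{1-\beta}a_\beta]=\sum_{i,j}\lambda_i^\beta\lambda_j^{1-\beta}|P_{ij}|^2\geqslant\sum_i\lambda_iP_{ii}^2\geqslant\tr[P\tau]^2 .
\end{align*}
Eqs.~\eqref{eq:WYD-step} and \eqref{eq:X} prove the upper bound in \eq{eq:WYD}.

For $\alpha=1/2$ we replace \eq{eq:X} by a sharp estimate. As shown in Appendix~\ref{app:golden}, every positive matrix $\tau$ and projection $P$ obey
\begin{align}\label{eq:golden}
\big\|\sqrt{P\tau P}-P\sqrt\tau P\big\|_2^2\leqslant\kappa\,\tr[P^\perp\tau],\qquad\kappa:=\max_{0\leqslant c\leqslant1}\frac{c^2(1-c)}{1+c}=\frac{5\sqrt5-11}2 .
\end{align}
Since $\sqrt\varrho\geqslant\sqrt{P\tau P}$ and $\tr[\varrho]=\tr[P\tau P]+\eps$, it follows that
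\begin{align*}
\|X_{1/2}\|_2^2=\tr[\varrho]+\tr[a_{1/2}^2]-2\tr[a_{1/2}\sqrt\varrho]\leqslant\eps+\big\|\sqrt{P\tau P}-a_{1/2}\big\|_2^2\leqslant(1+\kappa)\eps .
\end{align*}
As $4(1+\kappa)=c_*^2$, \eq{eq:WYD-step} now gives the upper bound in \eq{eq:WY}.

\subsection{Quantum Fisher information and general skew informations}

For general $\mu$, we estimate the two effects in \eq{eq:reduction} separately, at each value of $s$. In Appendix~\ref{app:mixing} we prove that for $0<\theta\leqslant1/4$,
\begin{align}
C_s(P\tau P+\eta)-C_s(P\tau P)&\leqslant\frac1{s(1-s)}\,\frac{\eps^{1-2\theta}\ln^2(4/\theta)}{\pi^2(1-2\theta)},\label{eq:admix}\\
C_s(P\tau P)-C_s(\tau)&\leqslant\frac1{s(1-s)}\,\frac{3\eps}4 .\label{eq:cut}
\end{align}
If $\mu$ is the point mass at $s$, then \eq{eq:reduction} gives $\Delta\qv\leqslant\Xi(\eps)/[s(1-s)]$, while property (c) gives $\Delta\qv\leqslant1$. Since $\Delta\qv$ is linear in $\mu$, this proves \eq{eq:general}. The limit $\Omega(\eps)\to0$ follows by dominated convergence.

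For small $\eps$, let $L:=\ln(1/\eps)$ and choose $\theta=1/(L\ln L)$. Then $\eps^{-2\theta}\to1$ and $\ln(4/\theta)/\ln L\to1$. Consequently $\Xi(\eps)\leqslant(1+o(1))\pi^{-2}\eps\ln^2L$, which is the upper bound in \eq{eq:loglog}.

As an aside, an ensemble with two members is always a commuting model for $P_0=\one$ and $P_1=0$. Any two states $\varrho_0,\varrho_1$ therefore satisfy
\begin{align}\label{eq:QFI}
F_Q\big(H,(1-\eps)\varrho_0+\eps\varrho_1\big)\geqslant(1-\eps)F_Q(H,\varrho_0)+\eps F_Q(H,\varrho_1)-16h^2\,\Xi(\eps).
\end{align}
This limits the sensitivity that a metrological probe can lose through an arbitrary contamination of weight $\eps$. The last example of Sec.~\ref{sec:case} shows that the correction term is asymptotically optimal, including its constant.

\section{Uncertainty of the heat without the Yanase condition}\label{sec:yanase}

\subsection{Instantaneous bound}

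Now let $\{\tau_x\}$ be any ensemble and $\Z$ any POVM on the same space, with no relation to $H$ assumed. Put
\begin{align*}
\eps_0:=\sum_x\tr[(\one-\Z_x)\tau_x],\qquad\gamma:=\sum_x\tr[(\one-\Z_x)H\tau_xH].
\end{align*}
We pass to the Naimark dilation
\begin{align}\label{eq:naimark}
W:=\sum_x\ket x\otimes\sqrt{\Z_x},\qquad P_x:=\proj x\otimes\one,\qquad\tau_x':=W\tau_xW^\dagger,
\end{align}
for which $W^\dagger P_xW=\Z_x$. By property (b), the ensemble $\{\tau'_x\}$ and the operator $H':=WHW^\dagger$ have the original value of $\Delta\qv$. The operator $K:=\sum_yP_yH'P_y$ commutes with every $P_x$ and has norm at most $h$, so that $\Delta\qv(K)\leqslant h^2\Omega(\eps_0)$. For each $x$, the remainder can be written as
\begin{align*}
H'-K=P_x^\perp H'+\big(P_xH'P_x^\perp-KP_x^\perp\big).
\end{align*}
The two operators in parentheses have orthogonal ranges, and each has norm at most $h$. Multiplying on the right by $\sqrt{\tau_x'}$ and using Minkowski's inequality, we find $\big(\sum_x\|(H'-K)\sqrt{\tau'_x}\|_2^2\big)^{1/2}\leqslant\sqrt\gamma+h\sqrt{2\eps_0}$. Property (c) then gives
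\begin{align}\label{eq:instant}
\sqrt{\Delta\qv}\leqslant h\sqrt{\Omega(\eps_0)}+h\sqrt{2\eps_0}+\sqrt\gamma .
\end{align}

For a repeatable instrument we have $(\one-\Z_x)\tau_x=0$, and so $\eps(t)=\gamma t^2+O(t^3)$. In this case \eq{eq:instant} reads $\Delta\qv\leqslant\gamma$: the quantum contribution is at most the coefficient that governs the initial decay of the record.

\subsection{Records with a finite lifetime}

Finally, we assume only that the record remains readable for a time $T>0$:
\begin{align}\label{eq:readable}
\eps(t)\leqslant\eps\quad\text{for all }0\leqslant t\leqslant T .
\end{align}
This does not directly control $\gamma$, because a small error may oscillate rapidly. However, $\Delta\qv$ depends only on $H$ and the ensemble, and so \eq{eq:instant} may be applied with any POVM. In Appendix~\ref{app:sharpen} we average the pointer over time and then sharpen it. For each $0<\delta\leqslant1/2$ this gives a POVM, with one extra outcome to which we assign the zero operator in the ensemble, whose parameters satisfy
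\begin{align}\label{eq:sharpened}
\eps_0'\leqslant\frac{1+\delta}{1-\delta}\,\eps,\qquad\sqrt{\gamma'}\leqslant\frac4{\delta^2}\Big(h+\frac2T\Big)\sqrt{2\eps}.
\end{align}
Note that $(1+\delta)/(1-\delta)\leqslant\min\{3,(1+2\delta)^2\}$, and that concavity gives $\Omega(b\eps)\leqslant b\,\Omega(\eps)$ for $b\geqslant1$. Substituting in \eq{eq:instant}, we conclude that every measurement scheme satisfying \eq{eq:readable} obeys
\begin{align}\label{eq:lifetime}
\sqrt{\Delta\qv}\leqslant(1+2\delta)\,h\sqrt{\Omega(\eps)}+\frac7{\delta^2}\Big(h+\frac2T\Big)\sqrt\eps\qquad\text{for all }0<\delta\leqslant\tfrac12 .
\end{align}

Two consequences follow. First, if the record is free of error on any time interval, however short, then $\Delta\qv=0$ for every metric adjusted skew information. Second, \eq{eq:loglog} shows that $\eps/\Omega(\eps)\to0$ for every $\mu$. We may therefore let $\eps\to0$ and then $\delta\to0$ in \eq{eq:lifetime}. For fixed $h$ and $T$, this yields
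\begin{align}\label{eq:final}
\sup\Delta\qv=(1+o(1))\,h^2\,\Omega(\eps)\qquad(\eps\to0),
\end{align}
where the supremum runs over all measurement schemes with $\|H\|\leqslant h$ that satisfy \eq{eq:readable}. We have equality, rather than just an upper bound, because these include all schemes that obey the Yanase condition and have $\eps(0)\leqslant\eps$. The asymptotic laws (i)--(iii), with their constants, thus hold without the Yanase condition.

\section{Case study: the least classical records}\label{sec:case}

We now prove the lower bounds. By Appendix~\ref{app:reduction}, every example below is produced by a measurement scheme. Two of them have $P_0=\one$ and $P_1=0$, and so describe a rare outcome that is always misread. This is only for convenience. The ensemble $\frac12(\tau_0\otimes\proj x+\tau_1\otimes\proj{1-x})$, $x=0,1$, with pointer $\one\otimes\proj x$ and operator $H\otimes\one$, has the same $\Delta\qv$, and describes two equally likely outcomes that are each misread with probability $\eps$.

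\subsection{Two levels}

Let $\mathsf X:=|0\rangle\langle1|+|1\rangle\langle0|$. Take $H=\mathsf X$, $P_0=\one$, $\tau_0=(1-\eps)\proj0$ and $\tau_1=\eps\proj1$. Then $C(\tau_0)=C(\tau_1)=0$, and so $\Delta\qv=C(\sbar)$. For the Wigner-Yanase-Dyson skew information, this is the lower bound in \eq{eq:WYD}.

If instead $H=h\mathsf X$, $\Z_x=\proj x$ and $\tau_x=\frac12\proj x$, then the Yanase condition fails, and $\Delta\qv=h^2=\gamma$ for every $\mu$. The bound $\Delta\qv\leqslant\gamma$ is therefore attained. Moreover, $\eps(t)=\sin^2(ht)$, so \eq{eq:readable} holds with $\eps=h^2T^2$. Letting $T\to0$ shows that a term of order $\sqrt\eps/T$ is needed in \eq{eq:lifetime}.

\subsection{Coherent errors}

For $\alpha=1/2$, the first example gives the prefactor $2$. To reach $c_*\approx2.09$, we let many outcomes leak coherently into a single pointer position. On $\co^2\otimes\co^{n+1}$ take $H=\mathsf X\otimes\one$, and for $x=0,\dots,n$ let $P_x=\one\otimes\proj x$ and
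\begin{align*}
\tau_x=r_x\proj0\otimes\proj x+\proj1\otimes\Gamma_x .
\end{align*}
Here $\Gamma_0=0$, while for $x\geqslant1$ we set $\Gamma_x=(\nu/n)\proj{\psi_x}$ with $\ket{\psi_x}=c\ket x+\sqrt{1-c^2}\ket0$. We choose $c=(\sqrt5-1)/2$, which attains the maximum in \eq{eq:golden}, and $\nu=\eps/(1-c^2)\leqslant2\eps$. The weights $r_x\geqslant0$ sum to $1-\nu$. The error of this model is $\eps$.

With $\Gamma:=\sum_x\Gamma_x$, \eq{eq:gap} gives
\begin{align*}
\Delta\qv=2\sum_x\sqrt{r_x}\,d_x,\qquad d_x:=\langle x|\sqrt\Gamma-\sqrt{\Gamma_x}|x\rangle\geqslant0 .
\end{align*}
Choosing $r_x\propto d_x^2$ makes this equal to $2[(1-\nu)\sum_xd_x^2]^{1/2}$. Now define $\ket u:=n^{-1/2}\sum_{x\geqslant1}\ket x$, the projection $\Pi:=\sum_{x\geqslant1}\proj x-\proj u$, and the vector $\ket\zeta:=c\ket u+\sqrt{n(1-c^2)}\ket0$. Then $\Gamma=(\nu/n)(c^2\Pi+\proj\zeta)$ and $\Pi\ket\zeta=0$, so that
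\begin{align*}
\sqrt\Gamma=\sqrt{\nu/n}\,\big(c\,\Pi+\proj\zeta/\|\zeta\|\big).
\end{align*}
As $n\to\infty$, we read off that $d_0^2\to\eps$ and $\sum_{x\geqslant1}d_x^2\to\nu(c-c^2)^2=\kappa\eps$. Hence $\Omega(\eps)\geqslant2\sqrt{(1-\nu)(1+\kappa)\eps}$, which proves the lower bound in \eq{eq:WY}.

\subsection{Populations on many scales}

The double logarithm requires a state whose populations are spread over many scales. Let $n:=\lfloor\frac12\log_2(1/\eps)\rfloor$, and on $\co^n$ take
\begin{align*}
H_{jk}=\frac{\im}{\pi(j-k)}\quad(j\ne k),\qquad H_{jj}=0 .
\end{align*}
This is a Toeplitz matrix with symbol $\phi/\pi-1$, $0<\phi<2\pi$, and so $\|H\|\leqslant1$. It is the classical example showing that triangular truncation has norm of order $\ln n$ \cite{Kwapien1970,Angelos1992}. We set $P_0=\one$ and
\begin{align*}
\tau_0=\frac{1-\eps}{1-2^{-n}}\sum_{j=1}^n2^{-j}\proj j,\qquad\tau_1=\eps\proj v,\qquad\ket v:=\frac1{\sqrt n}\sum_{j=1}^n\ket j .
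\end{align*}
Then $\tau_1\leqslant\nu\tau_0$ with $\nu:=\sqrt\eps/(1-\eps)$, and $C_s(\tau_1)=\eps\langle v|H|v\rangle^2=0$.

Fix $s$. We use the formula $C_s(\varrho)=\inf_Aq_\varrho(A)$ of \eq{eq:primal}. Let $A$ be the minimiser for $\tau_0$, and for any operator $Y$ define $|Y|^2:=s^{-1}\|\sqrt{\tau_0}Y\|_2^2+(1-s)^{-1}\|Y\sqrt{\tau_0}\|_2^2$. Minimality of $A$ gives $q_{\tau_0}(A+Y)=C_s(\tau_0)+|Y|^2$. The triangle inequality and $\tau_1\leqslant\nu\tau_0$ give $q_{\tau_1}(A)^{1/2}\leqslant q_{\tau_1}(A+Y)^{1/2}+\sqrt\nu\,|Y|$. By the Cauchy-Schwarz inequality,
\begin{align*}
q_{\tau_1}(A)\leqslant(1+\nu)\big[q_{\tau_0+\tau_1}(A+Y)-C_s(\tau_0)\big].
\end{align*}
Minimising over $Y$, we obtain
\begin{align}\label{eq:lower}
C_s(\sbar)-C_s(\tau_0)-C_s(\tau_1)\geqslant\frac\eps{1+\nu}\Big(\frac{\|A^\dagger v\|^2}s+\frac{\|(H-A)v\|^2}{1-s}\Big).
\end{align}

By \eq{eq:optimisers}, $A_{jk}=H_{jk}w_{j-k}$ with $w_l:=s/[(1-s)2^{-l}+s]$. The number $b_s:=\sum_{l>0}(1-w_l)+\sum_{l<0}w_l$ is finite and independent of $n$, so $A$ is close to the lower triangular part of $H$. Explicitly,
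\begin{align*}
\pi\sqrt n\,|\langle v|A|k\rangle|=\Big|\sum_{j\ne k}\frac{w_{j-k}}{j-k}\Big|\geqslant\sum_{l=1}^{n-k}\frac1l-b_s\geqslant\ln(n-k+1)-b_s .
\end{align*}
All but a fraction $1/\ln n$ of the indices $k$ satisfy $n-k+1\geqslant n/\ln n$. Therefore $\|A^\dagger v\|^2\geqslant(1-o(1))\pi^{-2}\ln^2n$. The same holds for $\|(H-A)v\|^2$, because $(H-A)^\dagger$ is obtained from $A$ by the replacement $s\to1-s$. Since $\ln n=\ln\ln(1/\eps)+O(1)$, the right hand side of \eq{eq:lower} is at least
\begin{align*}
(1-o(1))\,\frac{\eps\,[\ln\ln(1/\eps)]^2}{\pi^2s(1-s)}.
\end{align*}
The model does not depend on $s$. Integrating over $\mu$ and applying Fatou's lemma thus proves the lower bound in \eq{eq:loglog}, also when $\Lambda=\infty$.

In this example both conditional states have zero mean energy, so that $\mathrm{Var}(\qq)=0$ and $\Delta\qv=\Delta\cv>0$. The scale $h^2$ in our bounds therefore cannot be replaced by the variance of the heat itself.

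\section{Conclusions}

We have shown that the classicality of objectification heat does not rest on a perfect or permanent record. If the outcome can be read with error at most $\eps$ for a fixed time, then the quantum contribution to the uncertainty of heat vanishes with $\eps$, uniformly in the dimension and the number of outcomes, and to leading order the Yanase condition makes no difference. The rate depends on how quantum uncertainty is quantified, a distinction that cannot be seen at $\eps=0$. It is $\eps^\alpha$ for the Wigner-Yanase-Dyson skew information, and it is fastest for the quantum Fisher information, where it misses linearity by the square of an iterated logarithm.

The leading constant has been determined for the Wigner-Yanase skew information and for every measure with $\Lambda<\infty$. For $\alpha<1/2$ we have only located it between $1$ and $2^\alpha$, and for the remaining measures with $\Lambda=\infty$ we have not determined the exact order. Unbounded Hamiltonians are also left open.

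\appendix

\section{Variational formulas}\label{app:var}

For bounded operators $A,G$ and a Hilbert-Schmidt operator $\Psi$, we define $q_\varrho$ and $\ell_\Psi$ as below, and claim that
\begin{align}
C_s(H,\varrho)&=\inf_Aq_\varrho(A),&q_\varrho(A)&:=\frac{\|\sqrt\varrho A\|_2^2}s+\frac{\|(H-A)\sqrt\varrho\|_2^2}{1-s},\label{eq:primal}\\
C_s(H,\varrho)&=\sup_G\ell_{\sqrt\varrho}(G),&\ell_\Psi(G)&:=2\,\mathrm{Re}\,\tr[G^\dagger\Psi^\dagger H\Psi]-(1-s)\|\Psi G\|_2^2-s\|\Psi G^\dagger\|_2^2 .\label{eq:dual}
\end{align}
The first is the variational formula for a parallel sum \cite{Anderson1969}, and the second is a version of the purification formula for the Fisher information \cite{Fujiwara2008}. In an eigenbasis of $\varrho$, both expressions are sums of quadratic functions of the individual matrix elements. These are optimised by
\begin{align}\label{eq:optimisers}
A_{ij}=\frac{s\lambda_j\,H_{ij}}{(1-s)\lambda_i+s\lambda_j},\qquad G_{ij}=\frac{\sqrt{\lambda_i\lambda_j}\,H_{ij}}{(1-s)\lambda_i+s\lambda_j},
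\end{align}
with $0/0:=0$, and substitution gives \eq{eq:C}. In infinite dimensions these matrices need not define bounded operators, but their finite truncations approach the optimal values.

Since $q_\varrho(A)$ is linear and continuous in $\varrho$, \eq{eq:primal} shows that $C_s$ is homogeneous, concave and upper semicontinuous. Since $\|\sqrt\varrho-\sqrt{\varrho'}\|_2^2\leqslant\|\varrho-\varrho'\|_1$ \cite{Powers1970}, \eq{eq:dual} shows that it is lower semicontinuous. The inequality between the harmonic and arithmetic means gives $0\leqslant C_s\leqslant\tr[H^2\varrho]$. Integration over $\mu$, with dominated convergence, proves (a). Property (b) is immediate from \eq{eq:C}, which involves only matrix elements within the support of $\varrho$. By (a) and \eq{eq:gap}, $\Delta\qv(H)$ is a non-negative real quadratic form in $H$, bounded by $C(H,\sbar)\leqslant\tr[H^2\sbar]$. This proves (c).

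\section{Measurement schemes and commuting models}\label{app:reduction}

The function $\Omega$ is continuous for $\eps>0$ by concavity. It is continuous at $\eps=0$ by \eq{eq:general}, whose proof uses only finite models.

Consider an arbitrary commuting model, with operator $K$ and error $\eps$. Choose an orthonormal basis of the range of each $P_x$. Let $\Pi_n$ project onto the span of the first $n$ basis vectors (or all, if there are fewer) of each of the first $n$ outcomes. Then $\Pi_n$ commutes with every $P_x$ and increases to $\one$. Keeping the first $n$ outcomes, compressing all operators by $\Pi_n$, and normalising the ensemble gives a finite commuting model for large $n$. Its error tends to $\eps$. By (a), (b), and dominated convergence in $x$, its value of $\Delta\qv$ tends to that of the original model. Hence $\Delta\qv\leqslant\Omega(\eps)$ for every commuting model.

Next, consider a measurement scheme that obeys the Yanase condition, and its dilation in \eq{eq:naimark}. The operator $K:=\one\otimes H$ commutes with every $P_x$, and $W^\dagger KW=\sum_x\sqrt{\Z_x}H\sqrt{\Z_x}=H$. Thus $\{\tau_x'\}$, $\{P_x\}$ and $K/h$ form a commuting model with error $\eps(0)$, and (b) gives \eq{eq:yanase-bound}.

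Conversely, let $\{\tau_x=p_x\sigma_x\}$, $\{P_x\}$ and $K$ form a finite model, with $\sigma_x$ arbitrary if $p_x=0$. After adding dimensions on which $K$ and all $\tau_x$ vanish, we may assume that the range of each $P_x$ contains a unit vector $\phi_x$. Let system and apparatus be two copies of this space. Choose $H_{\mathcal S}=0$, $H_{\mathcal A}=hK$, $\Z_x=P_x$, $\rho=\sum_xp_x\proj{\phi_x}$, any pure state $\xi$, the swap unitary $U$, and $\jj_x(\cdot)=\tr[P_x\,\cdot\,]\sigma_x$. This scheme produces the ensemble $\{\xi\otimes\tau_x\}$. It has the same error as the model, and its $\Delta\qv$ is $h^2$ times that of the model. The construction works whether or not $K$ commutes with the $P_x$, and the scheme obeys the Yanase condition when it does.

\section{An inequality for square roots}\label{app:golden}

We prove \eq{eq:golden}. By continuity we may take $\tau>0$. On the range of $P$, define the strictly positive operators
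\begin{align*}
R:=\sqrt{P\tau P},\qquad a:=P\sqrt\tau P,\qquad J:=R^{-1/2}aR^{-1/2}.
\end{align*}
By the Jensen inequality, the eigenvalues $k_i$ of $J$ lie in $(0,1]$. In an eigenbasis of $J$ we have
\begin{align}\label{eq:g1}
\|R-a\|_2^2=\tr[R(\one-J)R(\one-J)]=\sum_{i,j}|R_{ij}|^2(1-k_i)(1-k_j).
\end{align}
The operator $Y:=\tau^{1/4}Pa^{-1/2}$ is an isometry on the range of $P$, and $Y^\dagger\sqrt\tau\,Y=a^{-1/2}R^2a^{-1/2}$. Therefore
\begin{align*}
\tr[\tau]\geqslant\|Y^\dagger\sqrt\tau\,Y\|_2^2=\tr[a^{-1}R^2a^{-1}R^2]=\tr[J^{-1}RJ^{-1}R].
\end{align*}
Subtracting $\tr[P\tau]=\tr[R^2]$ gives
\begin{align}\label{eq:g2}
\tr[P^\perp\tau]\geqslant\sum_{i,j}|R_{ij}|^2\Big(\frac1{k_ik_j}-1\Big).
\end{align}
With $c:=\sqrt{k_ik_j}$ we have $(1-k_i)(1-k_j)\leqslant(1-c)^2\leqslant\kappa\,(c^{-2}-1)$, where the last step is the definition of $\kappa$. Comparing Eqs.~\eqref{eq:g1} and \eqref{eq:g2} term by term proves the inequality. Finally, the maximum of $c^2(1-c)/(1+c)$ occurs at $c^2+c=1$, that is, at $c=(\sqrt5-1)/2$, where it equals $c^5=(5\sqrt5-11)/2$.

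\section{Admixture and compression}\label{app:mixing}

Here the dimension is finite and $\|H\|\leqslant1$. We first bound the optimisers in \eq{eq:optimisers}, using the Fourier method for Schur multipliers \cite{Hiai1999}. For $y>0$ and $0<\theta<1$, Mellin inversion of $\int_0^\infty y^{z-1}(1+y)^{-1}dy=\pi/\sin\pi z$ gives
\begin{align*}
\frac1{1+y}=\frac12\int_{-\infty}^\infty\frac{y^{-\theta-\im u}}{\sin\pi(\theta+\im u)}\,du .
\end{align*}
For $\varrho>0$, we have $A_{ij}=H_{ij}/(1+y)$ with $y=(1-s)\lambda_i/(s\lambda_j)$. Hence
\begin{align*}
\varrho^\theta A\varrho^{-\theta}=\frac12\int_{-\infty}^\infty\Big(\frac s{1-s}\Big)^{\theta+\im u}\frac{\varrho^{-\im u}H\varrho^{\im u}}{\sin\pi(\theta+\im u)}\,du ,
\end{align*}
and so
\begin{align}\label{eq:schur}
\|\varrho^\theta A\varrho^{-\theta}\|\leqslant\Big(\frac s{1-s}\Big)^\theta\nn(\theta),\qquad\nn(\theta):=\frac1\pi\int_0^\infty\frac{du}{\sqrt{\sin^2\pi\theta+\sinh^2u}} .
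\end{align}
We have $\nn(1/2)=1/2$. For $\theta\leqslant1/4$, we split the integral at $u=2\theta$ and use $\sin\pi\theta\geqslant2\theta$ and $\coth\theta\leqslant1+1/\theta$, which gives
\begin{align}\label{eq:N}
\pi\nn(\theta)\leqslant1+\ln\coth\theta\leqslant\ln(4/\theta).
\end{align}

Let us prove \eq{eq:admix}, with $P\tau P$ replaced by any $\varrho_0\geqslant0$ such that $\tr[\varrho_0+\eta]\leqslant1$. By continuity, we may take $\varrho_0>0$. For $0<t\leqslant1$ let $\varrho_t:=\varrho_0+t\eta$, and let $A_t$ be the minimiser of $q_{\varrho_t}$. It depends smoothly on $t$, because the quadratic part of $q_{\varrho_t}$ is positive definite. Since $q_{\varrho_t}$ is stationary at $A_t$ and linear in $\varrho_t$,
\begin{align*}
\frac d{dt}C_s(\varrho_t)=q_\eta(A_t).
\end{align*}
From $t\eta\leqslant\varrho_t$ and the L\"owner-Heinz inequality we have $\|\eta^\theta\varrho_t^{-\theta}\|\leqslant t^{-\theta}$. We factorise
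\begin{align*}
\sqrt\eta\,A_t=\eta^{1/2-\theta}\cdot\eta^\theta\varrho_t^{-\theta}\cdot\varrho_t^\theta A_t\varrho_t^{-\theta}\cdot\varrho_t^\theta ,
\end{align*}
and apply H\"older's inequality with the exponents $(1/2-\theta)^{-1}$, $\infty$, $\infty$, $\theta^{-1}$. By \eq{eq:schur},
\begin{align*}
\|\sqrt\eta\,A_t\|_2\leqslant\eps^{1/2-\theta}\,t^{-\theta}\Big(\frac s{1-s}\Big)^\theta\nn(\theta).
\end{align*}
By \eq{eq:optimisers}, $(H-A_t)^\dagger$ is the minimiser for the parameter $1-s$. The same bound with $s\to1-s$ therefore holds for $\|(H-A_t)\sqrt\eta\|_2$. Combining the two,
\begin{align*}
q_\eta(A_t)\leqslant\frac{s^{2\theta}(1-s)^{1-2\theta}+s^{1-2\theta}(1-s)^{2\theta}}{s(1-s)}\,\frac{\eps^{1-2\theta}\nn(\theta)^2}{t^{2\theta}}\leqslant\frac{\eps^{1-2\theta}\nn(\theta)^2}{s(1-s)\,t^{2\theta}},
\end{align*}
where the last step is the weighted arithmetic-geometric mean inequality. Integrating over $t$ and using \eq{eq:N} proves \eq{eq:admix}.

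For \eq{eq:cut}, note that the optimiser $G$ in \eq{eq:optimisers} equals $s^{-1}\varrho^{1/2}A\varrho^{-1/2}$ on the support of $\varrho$, and vanishes elsewhere. \eq{eq:schur} at $\theta=1/2$, applied on that support, gives
\begin{align*}
\|G\|\leqslant g_s:=\frac1{2\sqrt{s(1-s)}} .
\end{align*}
By the polar decomposition, $P\sqrt\tau$ equals $\sqrt{P\tau P}$ multiplied on the right by a unitary. Conjugating the optimiser for $P\tau P$ by this unitary, we obtain an operator $G$ with $\|G\|\leqslant g_s$ and $\ell_{P\sqrt\tau}(G)=C_s(P\tau P)$. Since $[P,H]=0$, \eq{eq:dual} gives
\begin{align*}
C_s(\tau)\geqslant\ell_{\sqrt\tau}(G)=\ell_{P\sqrt\tau}(G)+\ell_{P^\perp\sqrt\tau}(G)\geqslant C_s(P\tau P)-(2g_s+g_s^2)\,\eps .
\end{align*}
As $g_s\geqslant1$, we have $2g_s+g_s^2\leqslant3g_s^2$, which proves \eq{eq:cut}.

\section{Sharpening the time-averaged pointer}\label{app:sharpen}

We assume \eq{eq:readable} and derive \eq{eq:sharpened}. The operators $M_x:=T^{-1}\int_0^T\Z_x(t)\,dt$ form a POVM with $\sum_x\tr[(\one-M_x)\tau_x]\leqslant\eps$. Define
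\begin{align*}
E_x(t):=\sum_y\ket y\otimes\big(\Z_y(t)-\delta_{x,y}\one\big),\qquad E_x:=\frac1T\int_0^TE_x(t)\,dt=\sum_y\ket y\otimes(M_y-\delta_{x,y}\one).
\end{align*}
Since $E_x(t)^\dagger E_x(t)\leqslant2(\one-\Z_x(t))$, we have $\sum_x\|E_x(t)\sqrt{\tau_x}\|_2^2\leqslant2\eps$ for $0\leqslant t\leqslant T$, and by convexity the same holds for $E_x$. Integrating the Heisenberg equation gives
\begin{align*}
E_xH=(\one\otimes H)E_x+\frac\im T\big(E_x(T)-E_x(0)\big).
\end{align*}
By Minkowski's inequality,
\begin{align}\label{eq:EH}
\Big(\sum_x\|E_xH\sqrt{\tau_x}\|_2^2\Big)^{1/2}\leqslant\Big(h+\frac2T\Big)\sqrt{2\eps}.
\end{align}
It is therefore enough to construct a POVM $\Z'$ such that, for every original outcome $x$,
\begin{align}\label{eq:two}
\one-\Z'_x\leqslant\frac{1+\delta}{1-\delta}(\one-M_x),\qquad\one-\Z_x'\leqslant\frac{16}{\delta^4}E_x^\dagger E_x .
\end{align}

Let $f(\lambda):=\max\{\lambda-\delta^2,0\}/(1-\delta^2)$. For $0\leqslant\lambda\leqslant1$ it satisfies
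\begin{align}\label{eq:f}
0\leqslant f(\lambda)\leqslant\lambda,\qquad f(\lambda)\leqslant\frac{\lambda^2}{\delta^2},\qquad1-f(\lambda)\leqslant\frac{1-\lambda}{1-\delta^2}.
\end{align}
Put $B_x:=\sum_{y\ne x}f(M_y)$ and $D:=\one-\sum_yf(M_y)$. Both lie between $0$ and $\one$, and $D+B_x=\one-f(M_x)$. Define, by functional calculus,
\begin{align*}
S:=\big(\one-\min\{D,\delta^2\}\big)^{-1/2},\qquad\Z_x':=Sf(M_x)S,\qquad\Z'_\emptyset:=f(D).
\end{align*}
These operators form a POVM, because $S(\one-D)S=\one-f(D)$. In particular, $\one-\Z_x'=f(D)+SB_xS$. Since $(1-\lambda)^{-1/2}\leqslant1+\lambda$ for $0\leqslant\lambda\leqslant1/4$, we have both $(S-\one)^2\leqslant\delta^2D$ and $(S-\one)^2\leqslant D^2$.

Fix a vector $u$, and write $\langle\cdot\rangle:=\langle u|\cdot|u\rangle$. By the triangle inequality and $B_x\leqslant\one$,
\begin{align}\label{eq:tri}
\langle\one-\Z_x'\rangle^{1/2}\leqslant\langle f(D)+B_x\rangle^{1/2}+\|(S-\one)u\| .
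\end{align}
Using $f(D)\leqslant D$ and $(S-\one)^2\leqslant\delta^2D$, the right hand side is at most $(1+\delta)\langle\one-f(M_x)\rangle^{1/2}$. The last inequality in \eq{eq:f} then gives the first inequality in \eq{eq:two}.

For the second, let $e:=\|E_xu\|$, so that $e^2=\|(\one-M_x)u\|^2+\sum_{y\ne x}\|M_yu\|^2$. By \eq{eq:f} and $\delta\leqslant1/2$,
\begin{align*}
\|B_xu\|\leqslant\langle B_x\rangle^{1/2}\leqslant\frac e\delta,\qquad\|Du\|\leqslant\|(\one-f(M_x))u\|+\|B_xu\|\leqslant\frac{4e}3+\frac e\delta\leqslant\frac{2e}\delta .
\end{align*}
Using $f(D)\leqslant D^2/\delta^2$ and $(S-\one)^2\leqslant D^2$ in \eq{eq:tri}, we conclude that
\begin{align*}
\langle\one-\Z_x'\rangle^{1/2}\leqslant\Big(\frac1\delta+1\Big)\|Du\|+\langle B_x\rangle^{1/2}\leqslant\Big(\frac2{\delta^2}+\frac3\delta\Big)e\leqslant\frac{4e}{\delta^2}.
\end{align*}
This completes the proof of \eq{eq:two}, which together with \eq{eq:EH} gives \eq{eq:sharpened}.

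\end{document}
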